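\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\gl}{g\ell}
\newcommand{\str}{\mathop{\rm str}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\id}{{\rm id}}
\newcommand{\tp}{{\mathsf t}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\LARGE Heisenberg spin chains with $\gl(m|n)$ symmetry:\\[2mm]
the R-matrix for arbitrary representations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{8mm}
\noindent{\bf Abstract.}
We solve the Yang-Baxter equation in closed form for arbitrary representations of the superalgebra $\gl(m|n)$ and of its quantum deformation. The solution is built from one central element, a Gamma function of the Casimir operators, by taking its coproduct and applying the antipode in one factor. It yields explicit local Hamiltonians, also when the product of two sites contains multiplicities.

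{\small\tableofcontents}

\section{Introduction}

Spin chains with linear supersymmetry describe correlated electrons and the one-loop mixing of operators in gauge theories. The sites carry finite-dimensional representations in the first case and infinite-dimensional ones in the second. In both cases the nearest neighbour interaction is derived from the R-matrix acting on two sites.

For $s\ell(2)$ this R-matrix is a ratio of Gamma functions of the total spin~\cite{KRS}. Derkachov, Karakhanyan and Kirschner~\cite{DKK} found it for two lowest weight modules of $s\ell(2|1)$. There the tensor product already contains multiplicities, and their answer includes $2\times2$ blocks obtained from recurrence relations. In higher rank the size of the blocks is unbounded.

Later results are of several kinds. Factorized R-operators are known for $s\ell(2|1)$~\cite{D} and for the principal series and generic Verma modules of $s\ell(m)$~\cite{DM}. For tensor representations, fusion gives an ordered product with one factor for each pair of boxes. Nazarov extracted from it the eigenvalues on certain components of multiplicity one~\cite{N}. Spectral decompositions are available for multiplicity-free products~\cite{TPG} and in single cases such as the adjoint representation~\cite{SLS}. The universal R-matrix of the Yangian~\cite{Dr} covers all representations, but its known explicit form is an infinite ordered product in the current generators~\cite{KT2}. Frassek, \L ukowski, Meneghelli and Staudacher~\cite{FLMS} asked whether there is a closed expression for the $\gl(m)$ R-matrix valid in any representation. They found one, together with the Hamiltonian, for rectangular diagrams and their infinite-dimensional analogues.

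Here we give such an expression for all $\gl(m|n)$. Let $\Delta$ and $S$ be the coproduct and antipode of the enveloping algebra. We construct a central element $G(u)$, whose eigenvalues are products of Gamma functions, and prove that
\begin{equation}
\R(u)=(S\otimes\id)\,\Delta\bigl(G(-u)\bigr)
\label{main}
\end{equation}
solves the Yang-Baxter equation. Thus the R-matrix on $M\otimes M'$ is the partial transpose of a function of the Casimir operators of $M^*\otimes M'$. In this crossed channel no matrices on multiplicity spaces have to be determined.

As a series in $1/u$, formula~(\ref{main}) needs no assumption on the modules. In the category $\mathcal O$ it sums to a rational function times an explicit scalar. This includes atypical and indecomposable modules, and it contains the R-matrix of~\cite{DKK} as the case $(m|n)=(2|1)$. The construction also extends to the quantum superalgebra.

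Some ingredients are known. On tensor powers of the fundamental module, $G(u)$ is a product of Jucys-Murphy factors. Nazarov and Tarasov~\cite{NT} used this product for special pairs of Yangian modules, on which the R-matrix is a function of the Casimir operators of $M\otimes M'$ itself. Gamma functions of shifted weights also appear in~\cite{FLMS}. The trace recursions (\ref{bubble}) and (\ref{qbubble}) are familiar from Hecke algebras and Heisenberg categories~\cite{IO,BSW}. The new step is the passage to the crossed channel, which removes the restrictions on the representations.

Section 2 introduces the algebra and the element $G(u)$. In Section 3 we prove~(\ref{main}) and evaluate it on modules. Section 4 treats the periodic chain, Section 5 the trigonometric solution, and Section 6 is a summary. Appendices A and B contain the more technical proofs, and Appendix C gives examples.

\section{Algebra $\gl(m|n)$}

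\subsection{Generators and Casimir operators}

Let $\bar i=0$ for $1\le i\le m$ and $\bar i=1$ for $m<i\le m+n$. Put $s_i=(-1)^{\bar i}$ and $\delta=m-n$. The generators obey
$$
[E_{ij},E_{kl}]=\delta_{jk}E_{il}-(-1)^{(\bar i+\bar j)(\bar k+\bar l)}\delta_{il}E_{kj}.
$$
Commutators, tensor products, transpositions and the permutation $P$ are all graded. The enveloping algebra $U$ has the coproduct $\Delta E_{ij}=E_{ij}\otimes1+1\otimes E_{ij}$ and the antipode $SE_{ij}=-E_{ij}$, which reverses products.

The fundamental module $V=\mathbb C^{m|n}$ has the basis $e_i$. Its tensor powers are direct sums of highest weight modules~\cite{SBR}. They also separate the elements of $U$. Indeed, let $y\in U$ have degree $d$, and let $y_I$ be its action on the factors $I\subset\{1,\dots,d\}$ of $V^{\otimes d}$. Then $\sum_I(-1)^{d-|I|}y_I$ is the symmetrized leading symbol of $y$, which is not zero.

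The element
$$
\Omega=\sum_{i,j}s_j\,E_{ij}\otimes E_{ji}
$$
is symmetric, commutes with $\Delta(U)$, and equals $P$ on $V\otimes V$. The label $0$ will always denote a factor $V$. We have $\str_0P=1$. The Casimir operators $C_k=\str_0\Omega_{10}^k\in U$ have the generating function
$$
\beta(u)=1-\str_0\,(u+\Omega_{10})^{-1}=1-\frac\delta u+\frac{C_1}{u^2}-\frac{C_2}{u^3}+\cdots .
$$
A subscript on a central element will indicate the module on which it acts.

\subsection{The Gamma function of the Casimir operators}

We define a central series $G(u)=1+O(u^{-1})$ by
\begin{equation}
\frac{G(u)^2}{G(u+1)\,G(u-1)}=\Bigl(1-\frac1{u^2}\Bigr)^{C_1}\frac{\beta(u)}{1-\delta/u}.
\label{defG}
\end{equation}
The right side is $1+O(u^{-3})$. The second difference maps series starting at $u^{-1}$ bijectively onto series starting at $u^{-3}$. Hence $\log G$ exists and is unique, and its coefficients are polynomials in the $C_k$. The first one is $(C_2-\delta C_1)/2$.

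\begin{lemma}
For every module $M$,
\begin{equation}
G_{M\otimes V}(u)=G_M(u)\,\bigl(1+\Omega/u\bigr).
\label{rec}
\end{equation}
\end{lemma}

To prove this, consider $M\otimes V\otimes V$. Let $X$ be $\Omega$ on the first two factors, and let $P$ exchange the last two. Then $Y=PXP+P$ is $\Omega$ between $M\otimes V$ and the last factor. So $[X,Y]=0$ and $YP=PX+1$. For $f=(u+X)^{-1}$ and $g=(u+Y)^{-1}$ this gives
$$
gP=Pf-fg,\qquad g=PfP-f\,gP .
$$
We take the supertrace over the last factor. The first relation gives $\str(gP)=f\beta_{M\otimes V}$, and the second then becomes
\begin{equation}
\beta_{M\otimes V}(u)\,\bigl(1-(u+X)^{-2}\bigr)=\beta_M(u).
\label{bubble}
\end{equation}
The operator $C_1$ increases by one under tensoring with $V$. So the right side of~(\ref{defG}) is multiplied by $(1-u^{-2})/(1-(u+X)^{-2})$. The substitution $G\to G\,(1+X/u)$ multiplies the left side by the same factor. All these operators commute, and~(\ref{rec}) follows from uniqueness.

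\subsection{Highest weight modules}

The Verma module $M(\lambda)$ is generated by a vector $v_\lambda$ with $E_{ii}v_\lambda=\lambda_iv_\lambda$ and $E_{ij}v_\lambda=0$ for $i<j$. We write $|\lambda|=\sum\lambda_i$ and
$$
c_i=s_i\lambda_i-\sum_{k<i}s_k,\qquad l_i=c_i+\bar i,\qquad l^0_i=l_i\big|_{\lambda=0}.
$$
The weight is typical if $l_i\ne l_j$ whenever $i\le m<j$. The eigenvalue of $G$ on $M(\lambda)$ is the Stirling series of
\begin{equation}
G_\lambda(u)=u^{-|\lambda|}\prod_{i=1}^{m+n}\left[\frac{\Gamma(u+l_i)}{\Gamma(u+l_i^0)}\right]^{s_i}.
\label{eig}
\end{equation}
Indeed, $M(\lambda)\otimes V$ is filtered by the modules $M(\lambda+\varepsilon_j)$, where $\varepsilon_j$ is the weight of $e_j$. The quadratic Casimir operator shows that $\Omega$ equals $c_j$ on the $j$-th of them. Hence $G_{\lambda+\varepsilon_j}=G_\lambda(1+c_j/u)$, and $G_0=1$. The right side of~(\ref{eig}) obeys the same relations. The coefficients on both sides are polynomials in $\lambda$ which agree on $\mathbb Z^{m+n}$, so they agree everywhere. This argument works for any order of the parities $\bar i$.

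\section{Yang-Baxter equation and the universal operator $\R(u)$}

We look for a solution of
\begin{equation}
\R_{12}(u-v)\,\R_{13}(u)\,\R_{23}(v)=\R_{23}(v)\,\R_{13}(u)\,\R_{12}(u-v)
\label{YB}
\end{equation}
with coefficients in $U\otimes U$. For formal series, (\ref{YB}) is understood by replacing $u,v$ with $u/\tau,v/\tau$ and expanding in $\tau$. As in~\cite{KRS,DKK}, we first take the third space to be $V$. With $L_k(x)=x+\Omega_{k0}$ this gives the defining relation
\begin{equation}
\R_{12}(u)\,L_1(x+u)\,L_2(x)=L_2(x)\,L_1(x+u)\,\R_{12}(u).
\label{RLL}
\end{equation}

\begin{theorem}
The series $\R(u)=(S\otimes\id)\Delta G(-u)$ satisfies (\ref{RLL}) and (\ref{YB}). Every other even solution $1+O(u^{-1})$ of (\ref{RLL}) in $(U\otimes U)[[u^{-1}]]$ differs from it by a central factor.
\end{theorem}

By Lemma 1, $\R_{10}(u)=S(G(-u))\,L_1(u)/u$. So the solution reduces to the $L$-operator when the second space is fundamental.

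\subsection{Solution of the defining relation}

Put $w=-u$, $A=\Omega_{10}$, $B=\Omega_{20}$ and $\Phi=\Delta G(w)$. By Lemma 1 the action of $wG(w)$ on the product of the spaces $1,2,0$ is
\begin{equation}
\Phi\,(w+A+B)=(w+A+B)\,\Phi .
\label{triple}
\end{equation}
The operator $A$ commutes with the action of $U$ on this product, and therefore with~(\ref{triple}). Let $a=A-x-u$ and $b=B+x$, so that $a+b=w+A+B$. We obtain $a\,\Phi\,(a+b)=(a+b)\,\Phi\,a$, that is,
$$
a\,\Phi\,b=b\,\Phi\,a .
$$
Now apply $S$ in the first space. The even elements $a$ and $\Phi$ have only this space in common, so their order is reversed. The element $b$ does not act there and keeps its position. Since $\Phi$ becomes $\R(u)$ and $a$ becomes $-L_1(x+u)$, the result is~(\ref{RLL}).

The same operation applied to~(\ref{triple}) gives a formula needed below:
\begin{equation}
w\,\R_{M,\,M'\otimes V}=(w+B)\,\R_{M,M'}-\R_{M,M'}A=\R_{M,M'}(w+B)-A\,\R_{M,M'} .
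\label{fusion}
\end{equation}

\subsection{The equation for three arbitrary representations}

\begin{lemma}
Let $d\in U^{\otimes r}$ be even and commute with $\Omega_{10},\dots,\Omega_{r0}$. Then $d$ is central. If it also annihilates all products of highest weight vectors, then $d=0$.
\end{lemma}

The first claim holds because the entries of the $\Omega_{k0}$ generate $U^{\otimes r}$. Under the second assumption $d$ vanishes on all products of highest weight modules. In particular it vanishes on all products of tensor powers of $V$, and these separate the elements of $U^{\otimes r}$.

Now let $u_1,\dots,u_r$ be distinct numbers. Suppose that an even series $D=\sum\tau^jD_j$ commutes, for all $x$, with
\begin{equation}
\Bigl(1+\frac{\tau\,\Omega_{10}}{x+u_1}\Bigr)\cdots\Bigl(1+\frac{\tau\,\Omega_{r0}}{x+u_r}\Bigr).
\label{mon}
\end{equation}
If $D_0,\dots,D_{j-1}$ are central, the order $\tau^{j+1}$ gives $[D_j,\sum_k\Omega_{k0}/(x+u_k)]=0$. Taking residues in $x$ shows that $D_j$ is central too. So all the coefficients are central.

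For $r=2$ this applies to the ratio of two solutions of~(\ref{RLL}) and proves the uniqueness statement. For $r=3$ take $(u_1,u_2,u_3)=(u,v,0)$. By~(\ref{RLL}), conjugation with either side of~(\ref{YB}) reverses the order of the factors in~(\ref{mon}). The ratio $D$ of the two sides therefore has central coefficients. On a product of three highest weight vectors each $\R_{ij}$ acts as a scalar, so $D$ fixes this product. Lemma 2 gives $D=1$, and Theorem 1 is proved.

\subsection{Spectral decomposition in the crossed channel}

Let $M$ be finite-dimensional and $M'$ arbitrary. An element $y$ acts on $M^*$ by the transpose of $Sy$. Writing $\tp$ for transposition in the first factor, we have
\begin{equation}
\R_{M,M'}(u)=\bigl(G_{M^*\otimes M'}(-u)\bigr)^{\tp}.
\label{cross}
\end{equation}
If $M^*\otimes M'$ is a direct sum of highest weight modules, this becomes
\begin{equation}
\R_{M,M'}(u)=\sum_\Lambda G_\Lambda(-u)\,\Pi_\Lambda^{\tp}.
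\label{spectral}
\end{equation}
Here $\Pi_\Lambda$ projects onto the sum of \emph{all} summands of highest weight $\Lambda$, and $G_\Lambda$ is given by~(\ref{eig}). For $n=0$, formula~(\ref{spectral}) covers every pair of irreducible finite-dimensional modules. When the Casimir operators have Jordan blocks, (\ref{cross}) remains valid with $G$ defined by~(\ref{defG}).

\subsection{Infinite-dimensional and indecomposable modules}

The category $\mathcal O$ consists of the finitely generated weight modules which are locally finite over the subalgebra $\mathfrak n$ spanned by the $E_{ij}$ with $i<j$. It contains all highest weight modules and all finite-dimensional weight modules.

Let $l_i$ belong to $\lambda$ and $l_i'$ to $\mu$. The eigenvalue of $\R(u)$ on $v_\lambda\otimes v_\mu$ is
\begin{equation}
\begin{gathered}
\rho_{\lambda\mu}(u)=w^{|\lambda|-|\mu|}\,\frac{\varphi(l,l')}{\varphi(l^0,l^0)},\qquad w=-u,\\
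\varphi(l,l')=\prod_i\Gamma(w+l_i'-l_i+\bar i)^{s_i}\prod_{i<j}(w+l_j'-l_i)^{-s_is_j}.
\end{gathered}
\label{rho}
\end{equation}
This is derived in Appendix A. Integer shifts of $\lambda$ and $\mu$ multiply $\rho_{\lambda\mu}$ by rational functions.

\begin{theorem}
Let $M,M'\in\mathcal O$ have weights in $\lambda+\mathbb Z^{m+n}$ and $\mu+\mathbb Z^{m+n}$. On every weight space of $M\otimes M'$, the series $\bar\R(u)=\R(u)/\rho_{\lambda\mu}(u)$ is the expansion of a rational function. These rational functions satisfy (\ref{YB}) for any three such modules.
\end{theorem}

We begin with $M(\lambda)\otimes M(\mu)$. Separating the powers of $x$ in~(\ref{RLL}) gives $\R K_k=\bar K_k\R$ for $k=1,2$, where
$$
K_1=A-\frac{AB}u,\quad K_2=B+\frac{AB}u,\qquad
\bar K_1=A-\frac{BA}u,\quad \bar K_2=B+\frac{BA}u .
$$
At $u=\infty$ the entries of these matrices become the generators of the two factors, and they have the same weights as these generators.

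A weight space has a basis of ordered monomials in the lowering generators applied to $v_\lambda\otimes v_\mu$. Replace each generator by the corresponding entry of $K_1$ or $K_2$. The resulting vectors are the columns of a square matrix $F(u)$, polynomial in $1/u$, with $F(\infty)=1$. Define $\bar F(u)$ in the same way from the $\bar K_k$. Then $\R F=\rho_{\lambda\mu}\bar F$, so $\bar\R=\bar FF^{-1}$ is rational. The extension to all of $\mathcal O$ is given in Appendix A. Equation~(\ref{YB}) holds for the rational functions because it holds for their expansions.

The argument also shows that, on two highest weight modules and for generic $u$, a weight-preserving solution of~(\ref{RLL}) is unique up to a scalar. The order of the parities plays no role in it. The lowest weight modules of~\cite{DKK} are highest weight modules of $\gl(2|1)$ for a suitable order of the basis. Hence the R-matrix of that paper is~(\ref{main}), up to normalization and a linear change of the spectral parameter.

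\section{Homogeneous periodic chain}

\subsection{Transfer matrices}

Place the same irreducible module $M$ of highest weight $\lambda$ on $N\ge2$ sites. For every irreducible finite-dimensional module $W$ put
$$
\mathbb T_W(x)=\str_W\ \bar\R_{1W}(x)\cdots\bar\R_{NW}(x).
$$
By~(\ref{YB}), the monodromy matrices for $W$ and $W'$ are exchanged by $\bar\R_{WW'}$, which is invertible for generic argument. So all the $\mathbb T_W(x)$ commute. They preserve the weight spaces of the chain, which are finite-dimensional.

\subsection{Local Hamiltonians}

On $M\otimes M$ the normalization~(\ref{rho}) is rational:
$$
\rho_{\lambda\lambda}(u)=\prod_{i<j}\left(\frac{u+l_i^0-l_j^0}{u+l_i-l_j}\right)^{s_is_j}.
$$
The even subalgebra $\gl(m)\oplus\gl(n)$ generates from $v_\lambda$ an irreducible module $M^+\otimes M^-$.

\begin{theorem}
Let $\lambda$ be typical, and let each of $M^+,M^-$ be either finite-dimensional or a Verma module. Then $\bar\R(u)$ is regular at $u=0$ and $\bar\R(0)=P$. The Hamiltonian
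\begin{equation}
\mathcal H=\sum_{k=1}^NH_{k,k+1},\qquad
H=P\,\frac{d}{du}\,\frac{(S\otimes\id)\Delta G(-u)}{\rho_{\lambda\lambda}(u)}\bigg|_{u=0},
\label{ham}
\end{equation}
where $N+1\equiv1$, commutes with all $\mathbb T_W(x)$.
\end{theorem}

The derivative is that of the rational function of Theorem 2. The hypothesis holds for all typical irreducible finite-dimensional modules and all irreducible Verma modules. For $s\ell(2|1)$ it holds for every typical weight. Regularity is proved in Appendix B.

The usual derivation of $\mathcal H$~\cite{TTF} takes a trace over $M$, which may be infinite-dimensional here. We use Sutherland's argument~\cite{Su} instead. Write~(\ref{YB}) on $M\otimes M\otimes W$ with the arguments $u$, $x+u$, $x$. Multiplying by $P_{12}$ and differentiating at $u=0$ gives
$$
[H_{12},\bar\R_{1W}(x)\bar\R_{2W}(x)]=\bar\R_{1W}(x)\bar\R_{2W}'(x)-\bar\R_{1W}'(x)\bar\R_{2W}(x).
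$$
Under $\str_W$ the right sides for consecutive pairs of sites cancel around the chain. Hence $[\mathcal H,\mathbb T_W(x)]=0$.

For $\gl(m)$ and \emph{any} irreducible finite-dimensional $M$, the derivative can be evaluated completely. Up to an additive constant,
\begin{equation}
H=\dim M\cdot P\sum_{\Lambda\ne0}(-1)^{\Lambda_1-1}(\Lambda_1-1)!\,\prod_{i=2}^m\frac{(i-1)!}{(i-1-\Lambda_i)!}\ \Pi_\Lambda^{\tp}.
\label{Hexp}
\end{equation}
The sum runs over the highest weights in $M^*\otimes M$, and $1/k!=0$ for $k<0$. Thus only the weights with $\Lambda_2\le1$ contribute.

To see this, note that every $\Lambda$ in~(\ref{spectral}) has $|\Lambda|=0$. The term $\Lambda=0$ is $\Pi_0^{\tp}=P/\dim M$. For $\Lambda\ne0$ we have $\Lambda_1\ge1$, so the first factor of $G_\Lambda(-u)$ is $-u\,(\Lambda_1-1)!+O(u^2)$. For $i\ge2$ the $i$-th factor tends to $(-1)^{\Lambda_i}(i-1)!/(i-1-\Lambda_i)!$. The product of these factors gives~(\ref{Hexp}).

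\section{Trigonometric solution}

Let $U_h$ be the quantized enveloping algebra of $\gl(m|n)$ over $\mathbb C[[h]]$, with $q=e^h$ and $\epsilon=q-q^{-1}$. In this section $\Delta$ and $S$ refer to $U_h$, and tensor products are $h$-adically complete. We use the following standard facts~\cite{KT1}.
\begin{itemize}
\item $U_h$ and its Verma modules are flat deformations of $U$ and its Verma modules.
\item There is an even universal R-matrix $\mathcal R=1+O(h)$ with $\mathcal R_{21}\mathcal R=1+2h\Omega+O(h^2)$. It obeys $(S\otimes\id)\mathcal R=\mathcal R^{-1}$ and $(\id\otimes S)\mathcal R^{-1}=\mathcal R$.
\item On $V\otimes V$ the braiding $\sigma=P\mathcal R$ obeys $\sigma-\sigma^{-1}=\epsilon$.
\item The partial quantum supertrace $\tr_q$ over a last factor $V$ takes module maps to module maps. One has $\tr_q\sigma=\theta\in1+h\mathbb C[[h]]$. For a module endomorphism $f$ of $M\otimes V$, naturality of the braiding gives $\tr_q(\sigma(f\otimes1)\sigma^{-1})=\tr_qf\otimes1$.
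\end{itemize}
The $L$-operator is $L(z)=L^+-zL^-$, with $L^+=\mathcal R_{10}$ and $L^-=\mathcal R_{01}^{-1}$; see~\cite{J}. We put $X=\mathcal R_{01}\mathcal R_{10}$.

\subsection{The central element}

Define central elements $b_k$ and $\gamma(z)$ by
$$
\beta(z)=1+\frac\epsilon\theta\,\tr_q\frac{zX}{1-zX},\qquad
\log\frac{\beta(z)}{\beta_{\mathbb C}(z)}=\sum_{k\ge1}b_kz^k,
$$
$$
\gamma(z)=\exp\Bigl(-\sum_{k\ge1}\frac{b_k\,z^k}{(q^k-q^{-k})^2}\Bigr),
$$
where $\mathbb C$ denotes the trivial module. We show that $\gamma(z)\in U_h[[z]]$ and that
\begin{equation}
\gamma_{M\otimes V}(z)=\gamma_M(z)\,(1-zX).
\label{qrec}
\end{equation}

On $M\otimes V\otimes V$ the double braiding of $M\otimes V$ with the last factor is $Y=\sigma X\sigma$. It commutes with $X$, and $Y\sigma-\sigma X=\epsilon Y$. For $f=(1-zX)^{-1}$ and $g=(1-zY)^{-1}$ we obtain
$$
g\sigma=\sigma f+\epsilon f(g-1),\qquad g=\sigma f\sigma^{-1}+\epsilon f(g-1)\sigma^{-1}.
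$$
The trace of the first relation, together with $\sigma^{-1}=\sigma-\epsilon$, gives $\tr_q((g-1)\sigma^{-1})=\theta(f-1)\beta_{M\otimes V}$. The trace of the second is then $\beta_{M\otimes V}=\beta_M+\epsilon^2f(f-1)\beta_{M\otimes V}$, or
\begin{equation}
\beta_{M\otimes V}(z)=\beta_M(z)\,\frac{(1-zX)^2}{(1-q^2zX)(1-q^{-2}zX)}.
\label{qbubble}
\end{equation}
So tensoring with $V$ adds $(q^k-q^{-k})^2X^k/k$ to $b_k$. In particular, $b_k$ is divisible by $h^2$ on every tensor power of $V$. These powers separate the elements of $U$, so $b_k\in h^2U_h$. Both claims follow.

\subsection{The R-operator}

\begin{theorem}
The series
$$
\R(z)=(S^{-1}\otimes\id)\bigl(\Delta(\gamma(z))\,\mathcal R^{-1}\bigr)\in(U_h\otimes U_h)[[z]]
$$
satisfies $\R(0)=\mathcal R$, $\ \R_{10}(z)=S^{-1}(\gamma(z))L(z)$, and
\begin{equation}
\R_{12}(z)\,\R_{13}(zy)\,\R_{23}(y)=\R_{23}(y)\,\R_{13}(zy)\,\R_{12}(z).
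\label{qYB}
\end{equation}
\end{theorem}

The first two statements follow from~(\ref{qrec}) and the antipode identities. For the third we start with the defining relation
$$
\R_{12}(z)L_1(zx)L_2(x)=L_2(x)L_1(zx)\R_{12}(z).
$$
Applying $S$ in the first space turns it into
$$
(\mathcal R_{10}^{-1}-zx\mathcal R_{01})\,\Delta(\gamma)\mathcal R_{12}^{-1}\,L_2(x)
=L_2(x)\,\Delta(\gamma)\mathcal R_{12}^{-1}\,(\mathcal R_{10}^{-1}-zx\mathcal R_{01}).
$$
We read both sides as maps $M_2\otimes V\otimes M_1\to M_1\otimes V\otimes M_2$ for arbitrary modules $M_1,M_2$. Let $\sigma_1$ and $\sigma_2$ be the braidings of the first two and of the last two factors.

By~(\ref{qrec}), $\Delta(\gamma)$ is the action of $\gamma$ on all three factors divided by $1-z\sigma_2\sigma_1^2\sigma_2$ when $V$ stands last. By naturality the divisor is $1-z\sigma_1\sigma_2^2\sigma_1$ when $V$ stands first. The action on all three factors commutes with the braidings and cancels. It remains to prove
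\begin{multline*}
(\sigma_1^{-1}-zx\sigma_1)(1-z\sigma_1\sigma_2^2\sigma_1)^{-1}\sigma_2^{-1}(\sigma_1-x\sigma_1^{-1})\\
=(\sigma_2-x\sigma_2^{-1})(1-z\sigma_2\sigma_1^2\sigma_2)^{-1}\sigma_1^{-1}(\sigma_2^{-1}-zx\sigma_2).
\end{multline*}
Put $a=\sigma_1^2$, $b=\sigma_2^2$, $p=1-zxa$ and $r=b-x$. Multiply on the right by $\sigma_1\sigma_2\sigma_1$, conjugation by which exchanges $a$ and $b$. The identity becomes
$$
p\,(1-zba)^{-1}r=r\,(1-zab)^{-1}p .
$$
All factors are invertible power series in $z$ and $x$. Since $1-zba=p-zra$ and $1-zab=p-zar$, both sides have the inverse $r^{-1}-zap^{-1}$. This proves the defining relation.

It follows that the ratio $D$ of the two sides of~(\ref{qYB}) commutes with $L_1(zyx)L_2(yx)L_3(x)$. Replace $z,y$ by $\tau z,\tau y$, where $z,y$ are now nonzero numbers. The constant Yang-Baxter equation gives $D=1+O(\tau)$. Suppose that $D\ne1$, and let $D_j$ be the first nonzero coefficient of $D-1$. Taking the lowest order in $\tau$ at each power of $x$, we see that $D_j$ commutes with
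$$
L_1^+L_2^+L_3^+,\qquad L_1^+L_2^+L_3^-,\qquad L_1^+L_2^-L_3^-,\qquad L_1^-L_2^-L_3^- .
$$
The successive differences of these products are $2h\Omega_{k0}+O(h^2)$ for $k=3,2,1$. So the leading coefficient $d\in U^{\otimes3}$ of $D_j$ in $h$ commutes with each $\Omega_{k0}$. It annihilates products of highest weight vectors, because $D$ fixes them. Lemma 2 gives $d=0$, a contradiction. This proves~(\ref{qYB}).

\section{Conclusions}

The rational and trigonometric R-matrices of $\gl(m|n)$ in arbitrary representations are each determined by one central element. For finite-dimensional modules with a completely reducible crossed channel, the rational R-matrix is the finite sum~(\ref{spectral}). For $\gl(m)$ this gives the Hamiltonian~(\ref{Hexp}) for every Young diagram.

Outside the category $\mathcal O$, and in the trigonometric case, the general statements concern formal series. Regularity at $u=0$ has been proved under the hypothesis of Theorem 3, and we do not claim it for all atypical modules. Open chains, which are also discussed in~\cite{DKK}, have not been treated here.

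\appendix

\section{Normalization and the category $\mathcal O$}

\subsection{Proof of (\ref{rho})}

Inserting~(\ref{eig}) into~(\ref{defG}) gives the Perelomov-Popov formula
$$
\beta_\lambda(x)=\prod_i\Bigl(1-\frac{s_i}{x+c_i}\Bigr).
$$
Let $d_j(x)$ be the coefficient of $v_\lambda\otimes e_j$ in $(x+\Omega)^{-1}(v_\lambda\otimes e_j)$, so that $\beta_\lambda=1-\sum_j s_jd_j$. The weight space of this vector involves only the indices $1,\dots,j$. Hence $d_j$ is unchanged if we pass to the subalgebra on the first $k\ge j$ indices. Subtracting the formulas for the subalgebras on $j$ and on $j-1$ indices gives
$$
d_j(x)=\frac1{x+c_j}\prod_{i<j}\Bigl(1-\frac{s_i}{x+c_i}\Bigr).
$$

For generic $\mu$, the module $M(\mu)$ is irreducible, and $M(\mu)\otimes V$ has highest weight vectors $\xi_j=v_\mu\otimes e_j+\sum_{i<j}(\cdots)\otimes e_i$. They obey $B\xi_j=c_j'\xi_j$, where primes refer to $\mu$. The second form of~(\ref{fusion}) gives
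$$
\R_{M(\lambda),M(\mu)}\,(v_\lambda\otimes\xi_j)=w\,\rho_{\lambda,\mu+\varepsilon_j}\,(w+c_j'-A)^{-1}(v_\lambda\otimes\xi_j).
$$
The coefficient of $v_\lambda\otimes v_\mu\otimes e_j$ is $\rho_{\lambda\mu}=-w\,\rho_{\lambda,\mu+\varepsilon_j}\,d_j(-w-c_j')$. Therefore
$$
\frac{\rho_{\lambda,\mu+\varepsilon_j}}{\rho_{\lambda\mu}}=\frac{w+c_j'-c_j}{w}\prod_{i<j}\frac{w+c_j'-c_i}{w+c_j'-c_i+s_i}.
$$
The right side of~(\ref{rho}) obeys the same recursion. All coefficients of these series are polynomials in $\lambda$ and $\mu$. So the recursion holds for every $\mu$, and it suffices to compare the two sides at $\mu=0$.

There $\rho_{\lambda0}$ is the eigenvalue of $G(w)$ on a module of lowest weight $-\lambda$. Formula~(\ref{eig}), for the reversed order of the indices, gives
$$
\rho_{\lambda0}=w^{|\lambda|}\prod_i\left[\frac{\Gamma(w+1-\delta-l_i)}{\Gamma(w+1-\delta-l_i^0)}\right]^{s_i}.
$$
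This agrees with~(\ref{rho}), by the telescoping identity
$$
\Gamma(y+l_i^0+\bar i)\prod_{j>i}(y+l_j^0)^{-s_j}=\Gamma(y+1-\delta)
$$
taken at $y=w-l_i$.

\subsection{End of the proof of Theorem 2}

By~(\ref{fusion}), rationality of $\bar\R$ is preserved when $M'$ is replaced by $M'\otimes V$. It is also preserved when $M$ is replaced by $M\otimes V^*$, because by~(\ref{main}) the operator $\R_{M\otimes V^*,M'}$ is the transpose of~(\ref{fusion}) in the factor $V$. It passes to direct sums and subquotients, since the coefficients of $\R$ lie in $U\otimes U$.

It is therefore enough to prove the following for $W=V$ and for $W=V^*$. A module in $\mathcal O$ generated by a homogeneous weight vector $v$ is a subquotient of some $M(\nu)\otimes W^{\otimes r}$, up to parity.

Let $\xi\in W^{\otimes(m+n)}$ be the product of the vectors of a weight basis of $W$. The vectors $\xi$ and $E_{ij}\xi$, $i<j$, are nonzero and have distinct weights. Let $y\in U(\mathfrak n)$ have degree $d\le k$. Consider the part of $y\,\xi^{\otimes k}$ in which exactly the first $d$ copies of $\xi$ have changed their weight. It is the symmetrized leading symbol of $y$, with each $E_{ij}$ replaced by $E_{ij}\xi$, so it is not zero. Hence the annihilator of $\xi^{\otimes k}$ in $U(\mathfrak n)$ has only weights of height greater than $k$.

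For large $k$ all such elements annihilate $v$. Then $U(\mathfrak n)v$ is a quotient of $U(\mathfrak n)\xi^{\otimes k}\otimes\mathbb C_\nu$ as a module over the Borel subalgebra, for a suitable character $\nu$. The latter module is contained in $W^{\otimes r}\otimes\mathbb C_\nu$ with $r=k(m+n)$. Induction to $\gl(m|n)$ is exact and takes $W^{\otimes r}\otimes\mathbb C_\nu$ to $M(\nu)\otimes W^{\otimes r}$. This proves the claim.

\section{Regularity at $u=0$}

Let $t_{ij}(x)$ be the entry of $L_1(x)L_2(x)$ of weight $\varepsilon_i-\varepsilon_j$. Up to signs off the diagonal, the $x^{-2}t_{ij}(x)$ represent the super Yangian on the product of two evaluation modules. We call a vector singular if it is annihilated by all $t_{ij}(x)$ with $i<j$.

\begin{lemma}
Under the hypothesis of Theorem 3, every singular vector in $M\otimes M$ is a multiple of $v_\lambda\otimes v_\lambda$.
\end{lemma}

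For covariant and essentially typical finite-dimensional modules, a general irreducibility criterion is given in~\cite{FLZ}. We need a different class of modules and argue directly.

The $t_{ii}(x)$ preserve the space of singular vectors of a given weight and commute on it. Let $\zeta$ be a joint eigenvector, of weight $\nu$. We must show that $\nu=2\lambda$. The eigenvalues are quadratic polynomials $t_i(x)=x^2+s_i\nu_ix+\cdots$.

The quantum Berezinian is central and group-like, and its eigenvalue on a singular eigenvector is $\prod_it_i(x+l_i^0)^{s_i}$~\cite{NG}. Hence
$$
\prod_it_i(x+l_i^0)^{s_i}=\prod_i(x+l_i)^{2s_i}.
$$
For typical $\lambda$ there is no cancellation on the right, so the products over $i\le m$ agree separately. Their subleading coefficients give $\sum_{i\le m}\nu_i=2\sum_{i\le m}\lambda_i$. Thus $\zeta$ lies in the tensor square of $M^+\otimes M^-$.

The odd raising generators annihilate $M^+\otimes M^-$. So on its square the two diagonal blocks of $(t_{ij})$ act as the Yangians of $\gl(m)$ and $\gl(n)$ act on $M^+\otimes M^+$ and $M^-\otimes M^-$, the second with $x\to-x$. This reduces the lemma to $n=0$.

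For $n=0$ and finite-dimensional $M$, the Yangian module $M\otimes M$ is irreducible by Molev's criterion~\cite{Mo}. Its singular vector is therefore unique up to a factor.

Let now $n=0$ and let $M$ be an irreducible Verma module. Then $l_i-l_j$ is not a positive integer for $i<j$. In other words, the $l_i$ increase weakly within each class modulo $\mathbb Z$. Write $t_i(x+l_i^0)=(x+a_i)(x+b_i)$. We have seen that the $a_i,b_i$ are a rearrangement of $l_1,l_1,\dots,l_m,l_m$.

The $k$-th leading principal quantum minor has the eigenvalue $\prod_{i\le k}(x+a_i)(x+b_i)$ on $\zeta$. By the coproduct formula for minors~\cite{Mo}, it is triangular with respect to the weight of one factor, and its diagonal part is the product of the same minors for the two factors. On $M$ such a minor is the Capelli determinant of $\gl(k)$. Its eigenvalues have the form $\prod_{i\le k}(x+l_i+p_i)$ with integers $p_i$. Induction on $k$ now gives $a_k,b_k\in l_k+\mathbb Z$.

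Among the $l_i$ of each class, those with $i\le k$ are the smallest. Hence
$$
\sum_{i\le k}(\nu_i-2\lambda_i)=\sum_{i\le k}(a_i+b_i-2l_i)\ge0\qquad\text{for all }k .
$$
Every weight of $M\otimes M$ obeys the opposite inequalities. So $\nu=2\lambda$, and the lemma is proved.

The operator $\check\R(u)=P\bar\R(u)$ intertwines $L_1(x+u)L_2(x)$ with $L_1(x)L_2(x+u)$. We take $v_\lambda$ even, so that $\check\R$ fixes $v_\lambda\otimes v_\lambda$. Suppose that $\check\R(u)-1$ does not tend to zero as $u\to0$, and choose a highest weight space on which this happens. There $\check\R(u)-1=u^{-k}(r+O(u))$ with $k\ge0$ and $r\ne0$. The intertwining relation and the maximality of the weight give $t_{ij}(x)\,r=0$ for $i<j$. The image of $r$ then contradicts Lemma 3. Thus $\bar\R(0)=P$.

\section{Examples}

{\bf 1.} Let $M$ and $M'$ be the four-dimensional Kac modules of $\gl(2|1)$ with highest weights $(a,a|0)$ and $(a+c,a+c|0)$. For $c\ne0,\pm1$ the module $M^*\otimes M'$ has three summands, with highest weights $(c,c|0)$, $(c+1,c|{-1})$ and $(c+1,c+1|{-2})$. Formula~(\ref{spectral}) gives
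$$
\R(u)\ \propto\ \Bigl(\Pi_0+\frac{u-c}{u+1}\,\Pi_1+\frac{(u-c)(u-c+1)}{u(u+1)}\,\Pi_2\Bigr)^{\tp}.
$$

\noindent{\bf 2.} For spin $s$ of $s\ell(2)$ the weights in~(\ref{Hexp}) are $\Lambda=(j,-j)$, and
$$
H=(2s+1)\,P\sum_{j=1}^{2s}\frac{(-1)^{j-1}}{j(j+1)}\,\Pi_j^{\tp}.
$$
For $s=1$, let $K$ be three times the singlet projector. Then $\Pi_1=(1-P)/2$ and $\Pi_2=(1+P)/2-K/3$, and $\tp$ exchanges $P$ and $K$. We obtain $H=P/2-K+1/6$, the known integrable spin-one interaction.

\medskip
\noindent{\bf 3.} For the adjoint representation of $s\ell(3)$, whose square contains the adjoint twice,
\begin{multline*}
\R(u)=\Bigl(\Pi_{(0,0,0)}+\frac{u}{u+3}\,\Pi_{(1,0,-1)}+\frac{u(u-1)}{(u+2)(u+3)}\,\Pi_{(2,-1,-1)}\\
+\frac{u(u+1)}{(u+3)(u+4)}\,\Pi_{(1,1,-2)}+\frac{u(u-1)}{(u+3)(u+4)}\,\Pi_{(2,0,-2)}\Bigr)^{\tp}.
\end{multline*}
Both adjoint summands enter with the same coefficient. In the direct channel they require a $2\times2$ block~\cite{SLS}.

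\end{document}
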